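\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\bK{\overline K}\def\bQ{\overline{\mathbb Q}}
\def\ff{\mathfrak f}\def\tilchi{\tilde\chi}
\def\cR{\mathcal R}\def\cL{\mathcal L}\def\cU{\mathcal U}
\def\cM{\mathcal M}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\sK{\mathsf K}
\def\ovec#1{\overrightarrow{#1}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[Completeness of the distribution formulas]
{On the completeness of the distribution formulas for $\ell$-adic polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

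\begin{abstract}
We show that the distribution formula of Nakamura and Wojtkowiak, together
with inversion, generates all linear relations among Kummer--Heisenberg
measures. In fact, modulo terms of lower degree, the two formulas generate
every $m$-term relation among $\ell$-adic polylogarithms of a single degree
$k\ge m+C$, where $C$ depends only on the degree of the field of constants.
We also determine which $\Q_\ell$-paths carry a Kummer--Heisenberg measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For every $k\ge2$ and every integer $n\ne0$, the classical polylogarithm
satisfies
\begin{equation}\label{classical}
Li_k(z^n)\equiv n^{k-1}\sum_{\zeta^n=1}Li_k(\zeta z)
\end{equation}
modulo terms of lower degree. This is the distribution formula for $n>0$ and
the inversion formula for $n=-1$. In small degrees there are many other
relations. Examples are the five-term relation, Gangl's equation in degree $7$
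\cite{Ga}, and the ``ladders'' between powers of one algebraic number, found
numerically up to degree $17$ \cite{CLZ,BB}.

Nakamura and Wojtkowiak \cite{NW3} proved an exact analogue of
(\ref{classical}), for $n>0$, for the $\ell$-adic polylogarithmic characters
$\tilchi^z_k$. These characters are the moments of the Kummer--Heisenberg
measure $\kappa_z$ of \cite{NW1}. The main theorem of \cite{NW3} combines the
formulas of all degrees into the identity
\begin{equation}\label{NW}
\kappa_{z^n}=\sum_{\zeta^n=1}[n]_*\kappa_{\zeta z}
\end{equation}
along suitable paths, where $[n]$ is multiplication by $n$.

The aim of this paper is to strengthen that theorem to a determination of all
relations. We obtain:
\begin{itemize}
\item every linear relation with $m$ terms among the $\tilchi_k^z$, modulo
lower degree, follows from (\ref{classical}) once $k\ge m+C(d)$, where $d$ is
the degree of the field of constants; the bound $k\ge m+2\cdot3^m$ suffices for
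all $d$ (Theorem \ref{main}), and the best value of $C(1)$ is $5$
(Theorem \ref{rational});
\item algebraic independence, in every depth, of the $\ell$-adic iterated
integrals with large indices (Theorem \ref{depth});
\item every linear relation among the measures $\kappa_z$, allowing arbitrary
dilations and convolutions, follows from (\ref{NW}) with $n\ne0$
(Theorem \ref{measures});
\item a description of the $\Q_\ell$-paths along which the measure exists,
which answers the Question of \cite[\S7]{NW3} in the negative
(Theorem \ref{paths}).
\end{itemize}

By Soul\'e's theorem, an $\ell$-adic relation over a number field is motivic.
The cobracket splits a motivic relation of high degree into ladders of high
order. Our main observation (\S2) is that a ladder of high order forces a certain
rational function to change sign many times along a ray. Descartes' rule and
primitive divisors then bound the number of sign changes.

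\begin{Remark}
When all arguments are roots of unity, the completeness of (\ref{classical}) is
known; see \cite{Ku,Mi} and \cite[\S6]{DG}. Lemma \ref{torsion} recalls this
case. The passage from relations to tensor conditions is due to Zagier
\cite{Z1} and Beilinson--Deligne \cite{BD}, and has an $\ell$-adic counterpart
in \cite{NW2}. Lemma \ref{primitive} is a variant of the theorems of Schinzel
\cite{Sc} and Stewart \cite{St}, proved by their method. Measures of higher
depth were constructed by Wojtkowiak \cite{W}, and an adelic refinement of
(\ref{NW}) is given in \cite{NW4}. Those two papers establish identities,
whereas we show that there are no further ones in the range described above.
\end{Remark}

\noindent{\bf Setting and notation.}
We fix a prime $\ell$ and a finitely generated field $K\subset\C$. We put
$K_0=K\cap\bQ$ and $d=[K_0:\Q]$, and write $\chi$ for the $\ell$-adic cyclotomic
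character.

Our conventions on paths are those of \cite{NW3}. Thus
$V_n=\mathbf P^1-\{0,\mu_n,\infty\}$ maps to $V_1$ by $\pi_n(z)=z^n$ and
$\jmath_\zeta(z)=\zeta z$. The standard loops on $V_1$ around $0,1$ are $x=e^X$,
$y=e^Y$. A $\Q_\ell$-path is a point of the $\ell$-adic pro-unipotent path space.
Paths start at $\ovec{01}$, and the end point $1$ is read as $\ovec{10}$. For a
$\Q_\ell$-path $p$ to $z\in K^\times$ and $\sigma\in G_K$, the coefficients of
$\ff^p_\sigma=p\,\sigma(p)^{-1}\in\Q_\ell\la\!\la X,Y\ra\!\ra$ at non-empty words
are the $\ell$-adic iterated integrals. In particular,
\[
\rho_{z,p}(\sigma)=-\mathsf{Coeff}_X(\ff_\sigma^p),\qquad
\tilchi_k^{z,p}(\sigma)=-(k-1)!\,\mathsf{Coeff}_{YX^{k-1}}(\ff_\sigma^p).
\]

Let $\cR_k\subset\Q_\ell[\bK^\times]$ be the $\Q_\ell$-span of the elements
\[
[z^n]-n^{k-1}\sum_{\zeta^n=1}[\zeta z]\qquad(z\in\bK^\times,\ n\in\Z-\{0\}).
\]
Two elements $z,z'$ of infinite order lie in the same \emph{class} if
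$z^a=z'^b$ for some non-zero integers $a,b$. Roots of unity lie in no class.

Measures are bounded, $\Q_\ell$-valued and compactly supported on $\Q_\ell$.
They form an algebra $\cM$ under convolution, which embeds in $\Q_\ell[[t]]$ by
$\nu\mapsto\int e^{at}d\nu(a)$.

\section{Complex ladders}

For $j\ge2$ we use the single-valued polylogarithm of \cite{Z1},
\[
P_j(z)=\Re_j\sum_{i=0}^{j-1}\frac{2^iB_i}{i!}(\log|z|)^i\,Li_{j-i}(z).
\]
Here $\Re_j$ is the real part for odd $j$ and the imaginary part for even $j$,
and the $B_i$ are the Bernoulli numbers, with $B_1=-\frac12$.

Let $z\in\C^\times$ have infinite order, and let $z_i=\zeta_iz^{a_i}$
$(1\le i\le m)$ with roots of unity $\zeta_i$ and integers $a_i\ge1$.

\begin{Definition}
Rational numbers $e_1,\dots,e_m$ form a \emph{ladder of order $N$} if
\[
\sum_ie_ia_i^{1-j}P_j(z_i)=0\qquad(2\le j\le N).
\]
The \emph{divisor} of $(e_i)$ is the function on roots of unity given by
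$D(\eta)=\sum_{i:\,\eta^{a_i}=\zeta_i}e_i$.
\end{Definition}

Since $1-\zeta T^a=\prod_{\eta^a=\zeta}(1-\eta T)$, we have
\begin{equation}\label{R}
R(T):=\sum_ie_ia_i\frac{\zeta_iT^{a_i}}{1-\zeta_iT^{a_i}}
=\sum_\eta D(\eta)\frac{\eta T}{1-\eta T}.
\end{equation}
Assume $|z|\le1$, write $z=\omega e^{-s_0}$ with $|\omega|=1$ and $s_0\ge0$, and
put $\Phi(s)=R(\omega e^{-s})$. This function is analytic on $[s_0,\infty)$ and
decays exponentially.

\begin{Lemma}\label{signs}
For a ladder of order $2\tau+1$, each of $\Re\Phi$ and $\Im\Phi$ either
vanishes identically or changes sign at least $\tau$ times on $(s_0,\infty)$.
\end{Lemma}

\begin{proof}
Define polynomials $b_j(s)$ by
\[
\sum_{j\ge0}b_j(s)t^j=\frac{-2s_0t}{e^{-2s_0t}-1}\,e^{(s-s_0)t}
=\frac{s_0t}{\sinh s_0t}\,e^{st}.
\]
Then $b_j$ has degree $j$ and the parity of $j$. For $j\ge1$ its mean on
$[-s_0,s_0]$ is zero; if $s_0=0$, the mean is understood as the value at $0$.
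For $j\ge1$, expansion in a geometric series gives
\[
\sum_ie_ia_i^{1-j}Li_j(z_i)=\int_{s_0}^\infty\frac{(s-s_0)^{j-1}}{(j-1)!}\,\Phi(s)\,ds,
\]
the case $s_0=0$ following by continuity. As $\log|z_i|=-a_is_0$, we deduce
\[
\sum_ie_ia_i^{1-j}P_j(z_i)=\int_{s_0}^\infty b_{j-1}(s)\,\Re_j\Phi(s)\,ds .
\]
Hence $\Im\Phi$ is orthogonal on $(s_0,\infty)$ to all odd polynomials of degree
at most $2\tau-1$. Likewise $\Re\Phi$ is orthogonal to all even polynomials of
degree at most $2\tau$ with mean zero on $[-s_0,s_0]$.

Suppose that one of the two functions changes sign exactly at
$s_1,\dots,s_u>s_0$, with $u<\tau$, and put $\Pi(s)=\prod_{i=1}^u(s^2-s_i^2)$.
For $\Im\Phi$ use the test polynomial $s\Pi(s)$. For $\Re\Phi$ use
$(s^2-c)\Pi(s)$, where $c\in[0,s_0^2]$ is chosen to make the mean zero. Such a
$c$ exists because $\Pi$ has constant sign on $[-s_0,s_0]$. In both cases the
integrand has constant sign and integral zero, so the function vanishes
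identically.
\end{proof}

\begin{Proposition}\label{ladder}
A ladder of order $N$ has $D=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N\ge2\cdot3^m$;
\item[(ii)] $N\ge4M+1$, where $D$ is supported on at most $M$ points.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Multiply $\Phi$ by the positive function
$\prod_i|1-\zeta_i\omega^{a_i}e^{-a_is}|^2$. The result is a linear combination
of the functions $\exp(-s\sum_i\epsilon_ia_i)$ with
$\epsilon\in\{0,1,2\}^m-\{0\}$. By Descartes' rule, its real and imaginary parts
each vanish identically or have at most $3^m-2$ real zeros. Lemma \ref{signs}
with $\tau=3^m-1$ gives $\Phi=0$. Hence $R=0$ and $D=0$.

(ii) Multiply instead by $\prod|1-\eta\omega e^{-s}|^2$, taken over the support
of $D$. The result is a combination of $e^{-s},\dots,e^{-2Ms}$, and we take
$\tau=2M$.
\end{proof}

We turn to roots of unity. Let $A$ be a commutative ring with a multiplicative
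map $b\mapsto\la b\ra$ from the positive integers to $A^\times$. Let $W_n(A)$ be
the quotient of the $A$-module $A[\mu_n]$ by the elements
$[\zeta^b]-\la b\ra\sum_{\eta\in\mu_b}[\eta\zeta]$ with $b\mid n$ and
$\zeta\in\mu_n$. For $\xi=\sum c_\zeta[\zeta]$ put
$\bar\xi=\sum c_\zeta[\zeta^{-1}]$.

\begin{Lemma}[cf.\ \cite{Ku,Mi}]\label{torsion}
(i) There is a set $E_n\subset\mu_n$ of $\varphi(n)$ elements, independent of
$A$, which generates $W_n(A)$.

(ii) Let $A=\Q$ and $\la b\ra=b^{k-1}$ with $k\ge2$. Then $E_n$ is a basis. If
$\sum c_\zeta P_k(\zeta^v)=0$ for all $v\in(\Z/n)^\times$, then
$\xi+(-1)^{k-1}\bar\xi=0$ in $W_n(\Q)$.
\end{Lemma}

\begin{proof}
(i) For each prime power $q^e$ exactly dividing $n$, mark one element other
than $1$ in each coset of $\mu_q$ in $\mu_{q^e}$. Let $E_n$ consist of the
$\zeta$ with no marked primary component. If the $q$-component of $\zeta$ is
marked, the relation with $b=q$ expresses $[\zeta]$ through elements of smaller
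order, or of the same order and with fewer marked components. Now use induction.

(ii) The map $[\zeta]\mapsto(Li_k(\zeta^v))_v$ sends $W_n(\Q)\otimes\C$ to the
space of functions on $(\Z/n)^\times$. Let $\psi$ be a primitive character of
conductor $f\mid n$, with Gauss sum $g(\psi)$. The element
$\sum_{u\bmod f}\psi(u)[e^{2\pi iu/f}]$ is sent to
$g(\psi)L(k,\bar\psi)\,\bar\psi$, a non-zero multiple of $\bar\psi$. So the map
is onto, and by (i) it is bijective. The hypothesis says that it kills
$\xi+(-1)^{k-1}\bar\xi$.
\end{proof}

\section{$\ell$-adic polylogarithms and motives (review)}

Put $\sK_p(\sigma;t)=\sum_{k\ge1}\tilchi_k^{z,p}(\sigma)\,t^{k-1}/(k-1)!$. For a
pro-$\ell$ path $\gamma$, this series is the transform of the Kummer--Heisenberg
measure on $\Z_\ell$ \cite{NW1}. We first record how it depends on the path.

Modulo the closed ideal $(XY,Y^2)$, a group-like element has the form
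$e^{\alpha X}-YG(X)$, which we abbreviate to $(\alpha,G)$. Thus
$\ff_\sigma^p$ has image $(-\rho_{z,p},\sK_p)$, and
\[
(\alpha,G)(\alpha',G')=(\alpha+\alpha',\,Ge^{\alpha't}+G'),\qquad
\sigma(\alpha,G)=(\chi\alpha,\,\chi G(\chi t)),
\]
where $\chi=\chi(\sigma)$. The second formula holds because $\sigma(X)=\chi X$,
and $\sigma(Y)\equiv\chi Y$ modulo words with at least two $Y$'s.

Given one path $\gamma$ to $z$, every $\Q_\ell$-path to $z$ is
$p=x^\alpha g\gamma$, where $g$ has image $(0,G)$. Every $G\in\Q_\ell[[t]]$
occurs, as one sees from $g=\exp(-G(-\mathrm{ad}X)Y)$. Writing
$\rho=\rho_{z,\gamma}(\sigma)$ and multiplying out
$\ff^p_\sigma=x^\alpha g\,\ff_\sigma^\gamma\,\sigma(g)^{-1}x^{-\chi\alpha}$, we
get $\rho_{z,p}=\rho+(\chi-1)\alpha$ and
\begin{equation}\label{change}
\sK_p=e^{-\chi\alpha t}(\sK_\gamma+T_\sigma G),\qquad
T_\sigma G:=e^{-\rho t}G(t)-\chi G(\chi t).
\end{equation}

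Fix a $\Q$-linear complement of $2\pi i\Q$ in $\C$. For $\alpha\in\Q$ and a
topological path $\gamma$ to $z$, call $x^\alpha\gamma$ \emph{normalized} if
$2\pi i\alpha+\log_\gamma z$ lies in this complement. By a \emph{Kummer tower}
we mean a field $L$ obtained from a finite extension of $K$ by adjoining all
$\ell$-power roots of $1$ and of finitely many other elements. For large enough
$L$ we have $\chi=1$ and $\rho_z=0$ on $G_L$. Then (\ref{change}) shows that all
normalized paths to $z$ give the same measure $\kappa_z(\sigma)\in\cM$ for
$\sigma\in G_L$. Any other $\Q_\ell$-path gives a translate of it.

\begin{Proposition}[Nakamura--Wojtkowiak]\label{known}
For $z\in\bK^\times$ and $n\in\Z-\{0\}$, the identity \eqref{NW} holds on $G_L$
for some Kummer tower $L$.
\end{Proposition}

\begin{proof}
For $n>0$ this is \cite[\S\S6--7]{NW3}. There one starts from a path $p$ on
$V_n$ and uses $\pi_n(p)$ and $\varepsilon_\zeta\jmath_\zeta(p)$. Here
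$\varepsilon_\zeta$ is $x^{-s/n}$ followed by the rotation through $2\pi s/n$,
for $\zeta=e^{2\pi is/n}$. Take for $p$ a topological path preceded by a
rational power of the loop at $0$, with $\jmath_1(p)$ normalized. Then all these
paths are normalized. If $z^n=1$ we use tangential end points as in
\cite[\S8]{NW3}. The map $\pi_n$ then multiplies the tangent vector by $n$, which
has no effect once $L$ contains the $\ell$-power roots of $n$.

For $n=-1$, the inversion formula \cite[\S6.3]{NW2} gives
$\sK_{\bar\gamma}(\sigma;t)=\sK_\gamma(\sigma;-t)$ on $G_L$, for a path
$\bar\gamma$ with $\log_{\bar\gamma}z^{-1}=-\log_\gamma z$. For $z=1$ this is
\cite[Prop.~5.13]{NW2}. Now apply (\ref{change}). The remaining $n$ follow by
composition.
\end{proof}

\begin{Definition}
Let $k\ge2$. For a field $K'$ and a finite set $S\subset K'^\times$ with
$1\in S$, let $H_k(K',S)$ consist of the $\sigma\in G_{K'}$ at which all
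$\ell$-adic iterated integrals of degree $<k$ vanish, along all paths ending
in $S$. We call $\xi=\sum c_i[z_i]\in\Q_\ell[\bK^\times]$ a \emph{relation of
degree $k$} if $\sum c_i\tilchi_k^{z_i}$ vanishes on $H_k(K',S)$ for some finite
extension $K'/K$ and some such $S$ containing the $z_i$.
\end{Definition}

On $H_k(K',S)$ we have $\chi=1$, and by (\ref{change}) the values
$\tilchi_k^{z_i}$ do not depend on the paths. Any formula expressing
$\sum c_i\tilchi_k^{z_i}$ as a function of $\chi$ and finitely many iterated
integrals of lower degree makes $\xi$ a relation. The relations of degree $k$
form a vector space. By Proposition \ref{known}, it contains $\cR_k$.

Now let $F$ be a number field, and let $\cL=\bigoplus_{j\ge1}\cL_j$ be the Lie
coalgebra of mixed Tate motives over $F$, with cobracket $\delta$. Let $\cU$ be
the pro-unipotent radical of their Tannaka group in the $\ell$-adic realization,
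and $\cU_j=W_{-2j}\,\cU$. Then
$\mathfrak u_j:=\cU_j/\cU_{j+1}=\mathrm{Hom}(\cL_j,\Q_\ell)$. We use the
following known facts about the motivic polylogarithms $\{z\}_j\in\cL_j$,
$z\in F^\times$.
\begin{enumerate}
\item[(M1)] One has $\cL_1=F^\times\otimes\Q$, $\{z\}_1=-\log(1-z)$ for $z\ne1$,
and $\{1\}_1=0$. For $j\ge2$, $\delta\{z\}_j=\{z\}_{j-1}\wedge\log z$. The
kernel of $\delta$ on $\cL_j$ is $K_{2j-1}(F)\otimes\Q$ \cite{BD,Go}.
\item[(M2)] For $j\ge2$, each embedding $\iota:F\to\C$ gives a $\Q$-linear map
$\cL_j\to\mathbb R$ with $\{z\}_j\mapsto P_j(\iota z)$ \cite{BD}.
\item[(M3)] If $\mu_n\subset F$, the path spaces of $V_n$ between $F$-rational
(tangential) points are motivic \cite{DG}, so $\ff_u^p$ is defined for
$u\in\cU$. For $u\in\cU_j$ it equals $1+\psi_z(u)$ modulo degree $j+1$, where
$\psi_z(u)$ is a Lie element of degree $j$ and $z$ is the end point of $p$. On
$V_1$, the coefficient of $YX^{j-1}$ in $\psi_z(u)$ is $\pm u(\{z\}_j)$, with a
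sign depending only on $j$.
\item[(M4)] The group $G_{F(\mu_{\ell^\infty})}$ acts through a Zariski dense
subgroup of $\cU$. This is a consequence of Soul\'e's theorem \cite{So}; see
\cite{Go,HM}.
\end{enumerate}

\begin{Lemma}\label{motivic}
Let $S\subset F^\times$ be a finite set containing $1$ and the $z_i$. Then
$\sum c_i\tilchi_k^{z_i}$ vanishes on $H_k(F,S)$ if and only if
$\sum c_i\{z_i\}_k=0$ in $\cL_k\otimes\Q_\ell$.
\end{Lemma}

\begin{proof}
Let $U$ be the quotient of $\cU$ acting faithfully on the path spaces to the
points of $S$, taken modulo degree $k+1$. Let $U'\subset U$ be the subgroup acting
trivially modulo degree $k$. The action on loops is determined by the path to
$1\in S$. So an element of $U'$ is determined by the degree $k$ terms of its
series $\ff$. Hence $U'$ is pure of weight $-2k$, and it is the image of $\cU_k$.

A closed Zariski dense subgroup of a unipotent group over $\Q_\ell$ is open. By
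(M4), the image of $H_k(F,S)$ is therefore open in the vector group $U'$. The
assertion now follows from (M3).
\end{proof}

\section{Relations among the $\tilchi_k^z$}

\begin{Theorem}\label{main}
There is an effective constant $C(d)$, depending only on $d$, with the
following property. Let $\xi=\sum_{i=1}^mc_i[z_i]$ with $c_i\in\Q_\ell$ and
$z_i\in K^\times$. Suppose that the $z_i$ meet $r$ classes, and that no class
contains more than $m_0$ of them. If
\[
k\ge r+\min\{C(d),\ 2\cdot3^{m_0}\},
\]
then $\xi$ is a relation of degree $k$ if and only if $\xi\in\cR_k$.
\end{Theorem}

Let $w$ be the number of roots of unity in $K_0$. For $n\ge1$ put
$g=\gcd(n,w)$ and $a=n/g$. For $\zeta$ of order $g$, let $O(n,\zeta)$ be the set
of roots of unity $\eta$ of order $n$ with $\eta^a=\zeta$.

\begin{Lemma}\label{primitive}
There is an effective integer $n_0(d)\ge1$ with the following property. If
$z\in K_0^\times$ has infinite order and $n>n_0(d)$, then each $O(n,\zeta)$
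contains an $\eta$ such that $\eta z\equiv1$ at some prime of $\bQ$ not dividing
$n$.
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{main}, assuming Lemma \ref{primitive}.}
Put $C(d)=4n_0(d)^2+1$. We know that the elements of $\cR_k$ are relations.
Conversely, let $\xi$ be a relation.

The $z_i$ in one class generate a group of rank one. So they can be written
$z_i=\zeta_iz^{a_i}$ with $\zeta_i\in\mu_w$, $a_i\in\Z-\{0\}$, $z\in K$ and
$|z|\le1$. By inversion we may assume all $a_i>0$. Put $e_i=c_ia_i^{k-1}$ and
define $D$ as in \S2. Modulo $\cR_k$, the part of $\xi$ in this class equals
$\sum_\eta D(\eta)[\eta z]$. We shall show that $D=0$ for every class.

\medskip\noindent\emph{Specialization.}
Take $K'$ and $S$ as in the definition of a relation. Let $B$ be a smooth
variety over $K'\cap\bQ$ with function field $K'$, on which $u$ and $1-u$ are
units for all $u\in S-\{1\}$. The group $G_{K'}$ acts on the path spaces through
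its quotient $\pi_1(B)$. For $b\in B(\bQ)$ with residue field $F$, the action of
$G_F$ on the specialized path spaces is obtained through $G_F\to\pi_1(B)$. Thus
$\sum c_i[z_i(b)]$ is again a relation.

By N\'eron's specialization theorem for $\mathbf G_m$ (\cite[\S11.1]{Se},
\cite{Ma}), we can choose $b$ so that evaluation at $b$ is injective on any given
finitely generated group of units. We take a group containing the $z_i$, the
non-zero $1-z_i$, and the chosen $z$ of each class. Evaluation then preserves the
partition into classes. It also fixes algebraic numbers. We omit $b$ from the
notation.

Lemma \ref{motivic} gives $\sum c_i\{z_i\}_k=0$. Since $D$ is linear in the
$c_i$, we may expand in a $\Q$-basis of $\Q_\ell$ and suppose $c_i\in\Q$.

\medskip\noindent\emph{Separation of the classes.}
Fix a class, and let $2\le j\le k-r$. Choose linear forms
$\lambda_1,\dots,\lambda_{k-j}$ on $\cL_1$, all equal to $1$ on $\log z$, such
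that each other class is killed by one of them. All of them kill roots of unity.
Apply $\delta$ and contract the factor $\cL_1$ with $\lambda_1$, and repeat with
$\lambda_2,\dots,\lambda_{k-j}$. By (M1) we get
\begin{equation}\label{motladder}
\sum_ie_ia_i^{1-j}\{z_i\}_j=0\qquad(2\le j\le k-r),
\end{equation}
where the sum now runs over the chosen class only. Applying $\delta$ for $j=2$
gives
\begin{equation}\label{one}
\sum_ie_i\log(1-\zeta_iz^{a_i})\in\Q\log z
\end{equation}
in $F^\times\otimes\Q$. By the choice of $b$, the same holds in
$K^\times\otimes\Q$.

\medskip\noindent\emph{Vanishing of $D$.}
If $z$ is transcendental, (\ref{one}) is an identity between rational functions
of $z$. Comparing orders at $\eta^{-1}$ gives $D(\eta)=0$.

Let $z\in K_0$. By (\ref{motladder}) and (M2), the $e_i$ form a ladder of order
$k-r$. If $k-r\ge2\cdot3^{m_0}$, then $D=0$ by Proposition \ref{ladder}(i).
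Otherwise $k-r\ge C(d)$. By Proposition \ref{ladder}(ii), it is then enough to
show that $D$ is supported on roots of unity of order at most $n_0(d)$.

Suppose that the largest order $n$ in the support exceeds $n_0(d)$. For
$\eta\in O(n,\zeta)$, we have $\eta^{a_i}\in\mu_w$ only if $a\mid a_i$, and then
$\eta^{a_i}=\zeta^{a_i/a}$. So $D$ is constant on each $O(n,\zeta)$. By Lemma
\ref{primitive} there are an $\eta$ of order $n$ with $D(\eta)\ne0$ and a
valuation $v$ of $\bQ$, above a prime $q\nmid n$, with $v(1-\eta z)>0$. Then
$v(z)=0$, and (\ref{one}) gives
\[
\sum_{\eta'}D(\eta')\,v(1-\eta'z)=0 .
\]
If $\eta'\ne\eta$ and $v(1-\eta'z)\ne0$, then $\eta'/\eta$ has $q$-power order.
So $\eta'$ has order greater than $n$, and $D(\eta')=0$. The sum thus has exactly
one non-zero term, which is a contradiction.

\medskip\noindent\emph{Roots of unity.}
We have shown that $\xi$ is congruent modulo $\cR_k$ to its part $\xi_0$
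supported on roots of unity. So $\xi_0$ is a relation. By Lemma \ref{motivic} and
(M2), Lemma \ref{torsion}(ii) applies to the components of $\xi_0$ in a
$\Q$-basis of $\Q_\ell$. Hence
$2\xi_0\equiv\xi_0+(-1)^{k-1}\bar\xi_0\equiv0$ modulo $\cR_k$.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{primitive}.}
The set $O=O(n,\zeta)$ has $\varphi(n)/\varphi(g)\ge\varphi(n)/d$ elements. By
inclusion and exclusion,
\[
\Psi(T):=\prod_{\eta\in O}(1-\eta T)
=\prod_{b\mid a,\ (b,g)=1}\bigl(1-\zeta^{1/b}T^{a/b}\bigr)^{\mu(b)},
\]
where $\zeta^{1/b}$ is taken in $\mu_g$. For a place $v$ of $K_0$, let
$|\cdot|_v$ extend the usual absolute value on $\Q$, and put
$\theta_v=\#O\cdot\log^+|z|_v-\log|\Psi(z)|_v$. Sums over $v$ are weighted by
$[K_{0,v}:\Q_v]/d$. By the product formula, the sum of all $\theta_v$ is
$\#O\cdot h$, where $h$ is the absolute logarithmic height of $z$.

Let $v$ be archimedean. Baker's theorem \cite{BW} gives
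\[
\log|1-\zeta'z^e|_v\ge-c_1(d)(1+h)\log2e\qquad(\zeta'\in\mu_w,\ e\ge1).
\]
So these places contribute at most $c_2(d)(1+h)\,\sigma_0(n)\log2n$, where
$\sigma_0(n)$ is the number of divisors of $n$.

Let $v$ be finite, and extend it to $\bQ$. If $|z|_v\ne1$, then $\theta_v=0$.
Suppose that $|z|_v=1$ and that $v$ lies above a prime $q\mid n$. Choose
$\eta_0\in O$ with $|1-\eta_0z|_v$ minimal. Then
$|1-\eta z|_v\ge|\eta-\eta_0|_v$ for all $\eta\in O$, so
\[
\prod_{\eta\in O-\{\eta_0\}}|1-\eta z|_v\ \ge
\prod_{\eta\in\mu_n-\{\eta_0\}}|\eta-\eta_0|_v=|n|_v .
\]
If $\eta_0\in K_{0,v}$, then $q-1\le d$, and $n$ is bounded in terms of $d$.
Otherwise $\eta_0$ has a conjugate $\eta_1\in O-\{\eta_0\}$ over $K_{0,v}$, and
$|1-\eta_0z|_v=|1-\eta_1z|_v\ge|n|_v$. Thus, for large $n$, the places dividing
$n$ contribute at most $2\log n$.

If the conclusion of the lemma fails, all other $\theta_v$ vanish. Then
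\[
\varphi(n)\,h/d\le c_2(d)(1+h)\,\sigma_0(n)\log2n+2\log n .
\]
Since $h\ge c_3(d)>0$ by the theorems of Kronecker and Northcott, this bounds $n$.
\qed

\begin{Corollary}\label{free}
Let $\mu_n\subset K$, let $z_1,\dots,z_r\in K^\times$ lie in distinct classes,
and let $k\ge r+C(d)$. Suppose that
$\xi_0+\sum_{i}\sum_{\zeta\in\mu_n}c_{i,\zeta}[\zeta z_i]$ is a relation of
degree $k$, with $\xi_0\in\Q_\ell[\mu_n]$. Then all $c_{i,\zeta}$ vanish.
\end{Corollary}

\begin{proof}
In the proof of the theorem take $z=z_i^{\pm1}$. The values of $D$ on $\mu_n$
are then the numbers $\pm c_{i,\zeta}$.
\end{proof}

\begin{Question}
Can $C(d)$ be replaced by an absolute constant? We have not proved this, and
our bound valid for all $d$ is exponential in $m_0$. Nor do we claim that linear
growth in $r$ is optimal. Some growth is necessary, because relations outside
$\cR_k$ exist over $\Q$ in every degree \cite{Z2}.
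\end{Question}

\section{Higher depth}

In this section $K$ is a number field containing $\mu_n$. Let
$\cX,\cY_0,\dots,\cY_{n-1}$ be the variables on $V_n$ used in \cite[\S6]{NW3},
attached to the punctures $0$ and $\zeta_n^s=e^{2\pi is/n}$. The Lie ideal
$\mathfrak n$ generated by the $\cY_s$ is free on the letters
$Y_{s,k}=(\mathrm{ad}\,\cX)^{k-1}\cY_s$. The \emph{depth} of a word is the number
of these letters in it. For a $\Q_\ell$-path $p$ on $V_n$, write
$\ff_\sigma^p=e^{-\rho\cX}g^p_\sigma$, where $g_\sigma^p$ is a group-like series
in the $Y_{s,k}$.

\begin{Theorem}\label{depth}
Let $z_1,\dots,z_r\in K^\times$ lie in distinct classes, and let $p_i$ be a
$\Q_\ell$-path to $z_i$ on $V_n$. Consider the coefficients of
$g_\sigma^{p_1},\dots,g_\sigma^{p_r}$ at the words in the letters $Y_{s,k}$ with
$k\ge r+C(d)$, as functions on $G_K$. All algebraic relations among them follow
from the shuffle relations. Equivalently, the coefficients at Lyndon words are
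algebraically independent over $\Q_\ell$.
\end{Theorem}

\begin{proof}
An element $u\in\mathfrak u_k$ acts on the graded Lie algebra of $V_n$ by the
derivation
\[
\partial_u\cX=0,\qquad\partial_u\cY_s=[\cY_s,\psi_{\zeta_n^s}(u)],
\]
where $\zeta_n^s$ is read as a tangential point. Since
$\ff_{uv}=\ff_u\,u(\ff_v)$, we have
\begin{equation}\label{bracket}
\psi_z([u,v])=[\psi_z(u),\psi_z(v)]+\partial_u\psi_z(v)-\partial_v\psi_z(u).
\end{equation}
Applying the maps $\jmath_\zeta$ and (M3), we see that for $k\ge2$ the
coefficient of $Y_{s,k}$ in $\psi_z(u)$ is $\pm u(\{\zeta_n^{-s}z\}_k)$.

Let $k\ge r+C(d)$. By Lemma \ref{motivic} and Corollary \ref{free}, the
$\{\zeta z_i\}_k$ are linearly independent modulo the $\{\zeta\}_k$,
$\zeta\in\mu_n$. So there is $u_{i,s,k}\in\mathfrak u_k$ whose derivation raises
depth by at least $2$, and which satisfies
$\psi_{z_j}(u_{i,s,k})\equiv\delta_{ij}Y_{s,k}$ modulo depth $2$. Take an iterated
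bracket of $t$ such elements with the same $i$. By (\ref{bracket}) and induction,
its image under $\psi_{z_j}$ is $\delta_{ij}$ times the same bracket of the
letters, modulo depth $t+1$.

Let $\mathfrak n'$ be the quotient of $\mathfrak n$ obtained by killing the
letters with $k<r+C(d)$. Descending induction on depth shows that
$(\psi_{z_j})_j:\mathfrak u_N\to(\mathfrak n'_N)^r$ is onto in every degree $N$.
For $v\in\cU_N$ we have $\ff_{vu}\equiv\ff_u+\psi(v)$ modulo degree $N+1$. By
induction on $N$, the map $u\mapsto(g_u^{p_i})_i$ from $\cU$ to
$(\exp\mathfrak n')^r$ is therefore onto modulo every degree. The Lyndon
coefficients are affine coordinates on the target, so (M4) completes the proof.
\end{proof}

\section{Relations among Kummer--Heisenberg measures}

Let $A$ be the group algebra of $\Q_\ell^\times$ over $\Q_\ell$, with basis
$\la a\ra$. Let $\cR\subset A[\bK^\times]$ be the $A$-submodule generated by
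\[
[z^n]-\la n\ra\sum_{\zeta^n=1}[\zeta z]\qquad(z\in\bK^\times,\ n\in\Z-\{0\}).
\]

\begin{Theorem}\label{measures}
Let $z_i\in\bK^\times$, $a_i\in\Q_\ell^\times$ and $\nu_i\in\cM$
$(1\le i\le m)$. The identity
\[
\sum_i\nu_i*[a_i]_*\kappa_{z_i}(\sigma)=0\qquad(\sigma\in G_L)
\]
holds for some Kummer tower $L$ if and only if
$\sum_i\nu_i\otimes\la a_i\ra[z_i]$ lies in $\cM\otimes_{\Q_\ell}\cR$.
\end{Theorem}

On $G_L$, a change of path is convolution with a Dirac measure. So the theorem
covers identities along arbitrary $\Q_\ell$-paths.

\begin{proof}
The ``if'' part is Proposition \ref{known}. Using it, we may assume that the
elements $\la a_i\ra[z_i]$ are $\Q_\ell$-linearly independent modulo $\cR$. We
must then show that all $\nu_i$ vanish.

Suppose not. Take transforms and divide by a power of $t$ to get
\[
\sum_ic_i(t)\,\sK_{p_i}(\sigma;a_it)=0\qquad(\sigma\in G_L),
\]
where the $p_i$ are normalized, $c_i(t)\in\Q_\ell[[t]]$, and some $c_i(0)\ne0$.
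Put $\xi=\sum c_i(0)\la a_i\ra[z_i]$, so that $\xi\notin\cR$. Let $s_k$ be the
substitution $\la a\ra\mapsto a^{k-1}$, which maps $\cR$ into $\cR_k$. For large
$K'$ and $S$, the group $H_k(K',S)$ lies in $G_L$, and on it each $\sK_{p_i}$ is
divisible by $t^{k-1}$. Taking the coefficient of $t^{k-1}$, we see that
$s_k(\xi)$ is a relation of degree $k$ for every $k\ge2$.

As in the proof of Theorem \ref{main}, for a suitable $n$ we have
\[
\xi\equiv\xi_0+\sum_j\sum_{\zeta\in\mu_n}\lambda_{j,\zeta}[\zeta z'_j]\pmod\cR,
\]
with $\xi_0\in A[\mu_n]$, $\lambda_{j,\zeta}\in A$, and the $z_j'$ in distinct
classes. Enlarge $K$ to contain these points. Corollary \ref{free} gives
$s_k(\lambda_{j,\zeta})=0$ for all large $k$. By Vandermonde's determinant,
$\lambda_{j,\zeta}=0$.

Hence each $s_k(\xi_0)$ is a relation. By Lemma \ref{torsion}(i), we can write
$\xi_0+\la-1\ra\bar\xi_0=\sum_{\zeta\in E_n}\lambda_\zeta[\zeta]$ in $W_n(A)$.
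Lemma \ref{motivic}, (M2) and Lemma \ref{torsion}(ii) give $s_k(\lambda_\zeta)=0$
for all $k\ge2$, so $\lambda_\zeta=0$. Thus
$2\xi\equiv\xi_0+\la-1\ra\bar\xi_0\equiv0$ modulo $\cR$, a contradiction.
\end{proof}

\section{Measures along general $\Q_\ell$-paths}

Let $z\in K-\{0,1\}$, fix a pro-$\ell$ path $\gamma$ to $z$, and write a general
$\Q_\ell$-path as $p=x^\alpha g\gamma$, with $G$ as in \S3. In \cite{NW3} the
measure is defined on all of $G_K$ when $g=1$. The Question there proposes that
it exists for more general $p$, with support $-\chi(\sigma)\alpha+\Z_\ell$. We
call $p$ \emph{admissible} if, for every $\sigma\in G_K$, the series
$\sK_p(\sigma;t)$ is the transform of a measure on that coset.

Let $\Lambda=\Q\otimes\Z_\ell[[e^t-1]]$ be the space of transforms of measures on
$\Z_\ell$. Let $G_K$ act on $\Z_\ell$ by
$a\mapsto\chi(\sigma)a+\rho_{z,\gamma}(\sigma)$. For a function
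$\phi:\Z_\ell\to\Q_\ell$ of period $N=\ell^e$, put
\[
\beta_\phi(t)=\frac{1}{e^{Nt}-1}\sum_{a=0}^{N-1}\phi(a)e^{at}.
\]
This is independent of the chosen period, and it is a power series exactly when
$\phi$ has mean zero.

\begin{Theorem}\label{paths}
(i) If $\chi(\sigma)$ has infinite order, then every sequence in $\Q_\ell$ equals
$(\tilchi_k^{z,p}(\sigma))_{k\ge1}$ for some $p$. In particular, for every $z$
there are paths along which no measure exists, whatever compact support is
allowed.

(ii) If $z$ is not a root of unity, then $p$ is admissible if and only if
$G\in\Lambda+\beta_\phi$ for a locally constant, $G_K$-invariant function $\phi$
of mean zero.

(iii) If $z$ is a root of unity, let $\Sigma\subset G_K$ be a finite set whose
image topologically generates $\chi(G_K)$; one element suffices for odd $\ell$.
Then $p$ is admissible if and only if $T_\sigma G\in\Lambda$ for all
$\sigma\in\Sigma$.
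\end{Theorem}

\begin{proof}
(i) The operator $T_\sigma$ is triangular with respect to the powers $t^j$, with
diagonal entries $1-\chi(\sigma)^{j+1}\ne0$. So it is bijective on $\Q_\ell[[t]]$,
and (\ref{change}) gives the first claim. The moments of a measure grow at most
exponentially, which excludes the sequence $(\ell^{-k^2})_k$.

For the other parts, define an action of $G_K$ by
$\sigma G=\chi e^{\rho t}G(\chi t)$. It preserves $\Z_\ell[[e^t-1]]$. By
(\ref{change}), $p$ is admissible if and only if $G-\sigma G\in\Lambda$ for all
$\sigma$.

(ii) Let $\phi$ have period $N$. The series $\chi(e^{Nt}-1)/(e^{\chi Nt}-1)$ lies
in $1+(e^{Nt}-1)\Lambda$, and the class of $e^{bt}$ modulo $(e^{Nt}-1)\Lambda$
depends only on $b$ modulo $N$. Hence
$\sigma\beta_\phi\equiv\beta_{\phi\circ\sigma^{-1}}$ modulo $\Lambda$. By
uniqueness in Weierstrass division, $\beta_\phi\in\Lambda$ only for $\phi=0$. So
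a series $G\in\Lambda+\beta_\phi$ gives an admissible path exactly when $\phi$ is
invariant.

Conversely, let $p$ be admissible. Since $K$ is finitely generated and $z$ has
infinite order, Kummer theory gives a $\sigma$ with $\chi=1$ and $\rho=N$ for
some power $N$ of $\ell$. Then $(e^{Nt}-1)G\in\Lambda$. Weierstrass division by
$e^{Nt}-1$ gives $G\in\Lambda+\beta_\phi$ for some $\phi$. Its mean is zero
because $G$ has no pole.

(iii) Here $\rho$ is a constant multiple of $\chi-1$, so the action factors
through $\chi$. For fixed $e$, the $\sigma$ with
$G-\sigma G\in\ell^{-e}\Z_\ell[[e^t-1]]$ form a closed subgroup of $G_K$. It
contains $\ker\chi$, so it is all of $G_K$ as soon as it contains $\Sigma$.
\end{proof}

The orbits of $G_K$ on $\Z/\ell^e$ correspond to the irreducible factors of
$T^{\ell^e}-z$ over $K$. If all these polynomials are irreducible, the condition
in (ii) is simply $G\in\Lambda$.

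\section{The case of rational constants}

We finish by making Theorem \ref{main} explicit when $K_0=\Q$.

\begin{Theorem}\label{rational}
Theorem \ref{main} holds with $C(1)=5$, and fails with $C(1)=4$.
\end{Theorem}

\begin{proof}
For the first claim, we must show that $D=0$ for a ladder of order $5$
satisfying (\ref{one}), with $z\in\Q$ and $\zeta_i=\pm1$. We may take $0<z<1$.
The function $D$ has a constant value $D_n$ on the roots of unity of order $n$.

By Zsigmondy's theorem \cite{Zs}, for $n\ge3$ there is a prime modulo which $z$
has order $n$, unless $(n,z)=(6,\frac12)$. Such a prime does not divide $n$. The
argument of \S4 now leaves two cases. Either $D$ is supported on $\pm1$, or
$z=\frac12$ and the largest order in the support is $6$. The first six cyclotomic
polynomials take the values $1,3,7,5,31,3$ at $2$. So in the second case
(\ref{one}) forces $D_3=D_4=D_5=0$ and $D_6=-D_2$.

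By (\ref{R}), we have $(1-T)R(T)/T=D_1-D_2f(T)$, where in the two cases
\[
f(T)=\frac{1-T}{1+T}\qquad\text{and}\qquad
f(T)=\frac{(1-T)(2-2T-T^2)}{1+T^3}.
\]
In both cases $f$ is strictly decreasing on $(0,z)$. Hence the real function
$\Phi$ changes sign at most once, and Lemma \ref{signs} with $\tau=2$ gives
$D=0$.

For the second claim we use the classical ladder at $\frac12$ (cf.\ \cite{Z1}).
Over $F=\Q$, put
\[
L_j=e_1\{\tfrac12\}_j+e_2\bigl(3^{1-j}\{-\tfrac18\}_j-2\{-\tfrac12\}_j\bigr).
\]
Then $L_1\in\Q\log2$ and $\delta L_j=L_{j-1}\wedge\log\frac12$. By (M1), (M2) and
Borel's theorem, the kernel of $\delta$ on $\cL_j$ is zero for even $j$ and is
spanned by $\{1\}_j$ for odd $j\ge3$. Thus $L_2=0$, and we can choose
$(e_1,e_2)\ne(0,0)$ with $L_3=0$. Then $L_4=0$ and $L_5\in\Q\{1\}_5$. By Lemma
\ref{motivic}, this is a relation of degree $5$ with $r=1$.

If it lay in $\cR_5$, so would its part in the class of $\frac12$, because each
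generator of $\cR_5$ is supported on one class or on roots of unity. By Lemma
\ref{motivic} and (M2), we would then have a ladder of order $5$ with $D_1=e_1$
and $D_6=e_2$. This contradicts the first part of the proof.
\end{proof}

\end{document}
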